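\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage{sectsty}
\sectionfont{\centering\normalfont\scshape}
\subsectionfont{\centering\normalfont}
\newtheorem{lemma}{{\sc Lemma}}
\newtheorem{theorem}{{\sc Theorem}}
\newtheorem{defn}{{\sc Definition}}
\newenvironment{proof}{\noindent{\sl Proof\/}:\enspace}{\hfill$\blacksquare$\vspace{12pt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Opt}{\textsc{Opt}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{\Large\textbf{When two prices suffice for selling to a manager\\ and a budget-constrained agent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller faces an agent who may spend up to a budget on her own, or may hand the purchase decision to an unconstrained manager. Mishra and Paramahamsa found the optimal mechanism when the agent's revenue curve is strictly concave, the budget is public, and the agent values the object at least as much as the manager. We remove the first assumption entirely: a mechanism with two prices is optimal for every prior. If the budget is private and takes $k$ values, $k+1$ prices suffice, and the resulting bound on the menu size is tight. If the manager's value can be up to $\lambda$ times the agent's, two prices guarantee exactly a fraction $1/\lambda$ of the optimal revenue, and no bound on the size of optimal menus holds for any $\lambda>1$. Two prices are again optimal, with no order on the values, under a regularity condition.
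\end{abstract}

\section{Introduction}

A firm sends an agent to buy an object. She has authority to spend up to a budget $b$. She may also pass the seller's menu to her manager, who has no spending limit but picks the outcome that he likes best. She knows his value $v_2$ as well as her own value $v_1$, and she involves him only when this is in her interest. The seller knows neither value.

This model is due to \citet{MP24}, henceforth MP. Their main theorem says that the seller can do no better than a posted price within the budget (a {\sc post-1} mechanism) or a {\sc post-2} mechanism. In the latter, the agent can buy a share of the object for exactly $b$, and the manager decides whether to buy the rest. The theorem rests on three assumptions:
\begin{enumerate}
\item[(i)] $x(1-F_1(x))$ is strictly concave, where $F_1$ is the distribution of $v_1$, and the marginals have positive differentiable densities;
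\item[(ii)] the seller observes the budget;
\item[(iii)] the values are {\sl ordered}, that is, $v_1\ge v_2$.
\end{enumerate}
In their closing discussion, MP anticipate partial characterizations without (ii), and an extension without (iii) under stronger conditions on the prior. We examine all three assumptions.

Our main result, Theorem \ref{th:main}, drops (i). For every prior with ordered values, an optimal mechanism cuts the object into two slices and puts a per-unit price on each. Either both slices together fit in the budget, or the first slice costs exactly the budget. This gives a formula for the optimal revenue. It also gives a necessary and sufficient condition on $(F_1,b)$ for the conclusion of MP to hold whatever the distribution of the manager's value (Theorem \ref{th:threshold}).

Theorem \ref{th:private} drops (i) and (ii) together. For every joint distribution of ordered values and budget, a convex tariff is optimal. If the budget takes $k$ values, a menu with $k+1$ outcomes besides the null outcome is optimal, and this number cannot be lowered.

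Assumption (iii) cannot simply be dropped. If we only know that $v_2\le\lambda v_1$, the best two-price mechanism earns at least $1/\lambda$ of the optimal revenue, and this fraction is best possible for each $\lambda$ (Theorem \ref{th:lambda}). Nevertheless, the extension that MP anticipated does hold. Theorem \ref{th:regular} shows that two prices are exactly optimal for unordered values under a regularity condition. When the values are independent, it is enough that the manager's distribution be regular in the sense of \citet{My81}, and the agent's distribution can be arbitrary. Theorem \ref{th:converse} gives a converse.

\subsection{An illustration}

Let $b=2$ and $v_2=1$, and let $v_1$ be $1$ or $4$ with equal probability. The manager never agrees to pay more than the budget, so no {\sc post-1} or {\sc post-2} mechanism earns more than $1$. Write an outcome as (allocation probability, payment), and offer the menu
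\[
(0,0),\qquad (\tfrac23,\tfrac23),\qquad (1,2).
\]
The low agent is willing to take the second outcome and the high agent the third. Revenue is $\frac43$. The seller here sells two slices, at per-unit prices $1$ and $4$, both within the budget. Theorem \ref{th:main} says that this is the only new kind of mechanism needed when concavity fails.

Now let $b<\frac12$, and let $(v_1,v_2)$ be $(1,2)$ or $(2,4)$ with equal probability, so that the manager has the higher value. Offer
\[
(0,0),\qquad (\tfrac12,\tfrac12),\qquad (1,2).
\]
The low manager picks the second outcome and the high manager the third. In both cases the agent is willing to involve him. The high agent would rather have $(\frac12,\frac12)$, but she cannot pay for it and her manager would not pick it. Revenue is $\frac54$, whereas an agent with no budget and no manager would yield only $1$. The manager's choice tells the seller how much the agent is willing to pay. Longer menus make more use of this information, which is the source of our negative results.

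\subsection{Layout of the paper}

Section \ref{sec:model} sets up the model and Section \ref{sec:opt} states the results. Earlier work is reviewed in Section \ref{sec:lit}, and Section \ref{sec:disc} records what remains open. Proofs omitted from the text are in the appendices.

\section{The model}\label{sec:model}

{\bf Preferences.} An outcome is a pair $(a,t)\in[0,1]\times\mathbb R$. It gives payoff $xa-t$ to a person with value $x$. A {\sl menu} is a set $X$ of outcomes containing the null outcome $(0,0)$. Its {\sl size} is the number of its other outcomes. We write $Ch(X;x)$ for the set of maximizers of $xa-t$ in $X$, and $X_B:=\{(a,t)\in X:t\le B\}$.

A type is $\theta=(v_1,v_2,B)\in[0,\beta]^2\times(0,\beta]$, consisting of the agent's value, the manager's value and the budget. An outcome is {\sl admissible} at $\theta$ from $X$ if one of the following holds.
\begin{itemize}
\item[(M)] {\sl The manager decides.} The outcome is in $Ch(X;v_2)$, and the agent weakly prefers it to every outcome in $X_B$.
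\item[(A)] {\sl The agent decides.} The outcome is in $Ch(X_B;v_1)$, and either the agent weakly prefers it to some outcome in $Ch(X;v_2)$ or that set is empty.
\end{itemize}

{\bf Mechanism.} A mechanism is a menu $X$ together with a measurable map $\theta\mapsto(q(\theta),p(\theta))$ that selects an admissible outcome at almost every type. Its revenue is $\E[p(\theta)]$. The supremum of revenue over all mechanisms is denoted $\Opt$.

This is the decision rule of MP with ties resolved by the seller, a convention needed for optima to exist when the prior has atoms. Every incentive compatible and individually rational mechanism of MP is a mechanism in our sense, with $X$ equal to its range. Our upper bounds therefore apply to their mechanisms. Conversely, if the distributions of $v_1$ and $v_2$ have no atoms, the finite optimal menus constructed below lead to the same outcome under both rules at almost every type.

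{\bf Prior.} The prior is any Borel probability distribution on types. Except in Section \ref{sec:private}, the budget is {\sl public}: $B=b$ with probability one. Values are {\sl ordered} if $v_1\ge v_2$ with probability one. Let $F_i$ be the distribution of $v_i$, and put
\[
w:=\min\{v_1,v_2\},\qquad S_i(x):=\Pr(v_i\ge x),\qquad S_w(x):=\Pr(w\ge x).
\]
The revenue curves are $R_i(x):=xS_i(x)$ and $R_w(x):=xS_w(x)$. All these functions are upper semicontinuous. With ordered values, $R_w=R_2$.

\section{Optimal mechanism}\label{sec:opt}

Take per-unit prices $0\le\kappa_1\le\kappa_2\le\beta$ and a share $\alpha\in[0,1]$. Selling a first slice of size $\alpha$ at $\kappa_1$ and a second slice of size $1-\alpha$ at $\kappa_2$ gives the menu
\begin{equation}\label{eq:menu}
(0,0),\qquad(\alpha,\alpha\kappa_1),\qquad\big(1,\alpha\kappa_1+(1-\alpha)\kappa_2\big).
\end{equation}

\begin{defn}
A {\sc split} mechanism has the menu \eqref{eq:menu} with $\alpha\kappa_1+(1-\alpha)\kappa_2\le b$. The first slice is sold if $v_1\ge\kappa_1$, and the second if $v_1\ge\kappa_2$.
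\end{defn}

\begin{defn}
A {\sc post-2} mechanism has the menu \eqref{eq:menu} with $\alpha\kappa_1=b$. The first slice is sold if $v_1\ge\kappa_1$, and the second if $w\ge\kappa_2$.
\end{defn}

We call both kinds {\sl two-price mechanisms}. Up to ties, a {\sc split} mechanism with $\kappa_1=\kappa_2$ is a {\sc post-1} mechanism of MP, and for ordered values the second definition is theirs. The next lemma is proved in Appendix \ref{app:lemmas}.

\begin{lemma}\label{lem:two}
A two-price mechanism selects an admissible outcome at every $(v_1,v_2)\in[0,\beta]^2$.
\end{lemma}

A {\sc split} mechanism earns $\alpha R_1(\kappa_1)+(1-\alpha)R_1(\kappa_2)$. The maximum of this expression subject to $\alpha\kappa_1+(1-\alpha)\kappa_2=x$ is $\widehat R_1(x)$, where $\widehat R_1$ is the least concave majorant of $R_1$ on $[0,\beta]$. The best revenues in the two classes are therefore
\[
\Pi_1:=\max_{0\le x\le b}\widehat R_1(x),\qquad
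\Pi_2:=\max_{b\le\kappa_1\le\kappa_2\le\beta}\Big\{\frac b{\kappa_1}R_1(\kappa_1)+\Big(1-\frac b{\kappa_1}\Big)R_w(\kappa_2)\Big\}.
\]
The maxima exist by upper semicontinuity. Let $\Pi:=\max\{\Pi_1,\Pi_2\}$. Since $R_w\le R_1$,
\begin{equation}\label{eq:cap}
\Pi\le\max_xR_1(x).
\end{equation}

\begin{theorem}\label{th:main}
For every prior with ordered values and every public budget, a two-price mechanism is optimal. Thus $\Opt=\max\{\Pi_1,\Pi_2\}$.
\end{theorem}

\noindent{\sc Proof Sketch.} The full argument is in Appendix \ref{app:main}. Any mechanism is dominated, type by type, by one that cuts the object into slices and sells them in increasing order of per-unit price. The agent decides on the slices that make up the first $b$ of payment, and the manager decides on the rest. Fix the price at which control passes to the manager. Revenue is then linear in the sizes of the slices, and there are only two constraints, the supply and the budget. So two slices suffice {\sl in total}. If the seller spends two prices on the agent, he has no need to sell anything to the manager.

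\medskip
The formula shows exactly when the two classes of MP suffice. Let $\widetilde\kappa_1$ be the smallest maximizer of $R_1$.

\begin{theorem}\label{th:threshold}
Suppose values are ordered.
\begin{enumerate}
\item If $b\ge\widetilde\kappa_1$, the {\sc post-1} mechanism with price $\widetilde\kappa_1$ is optimal.
\item If $b<\widetilde\kappa_1$ and $\widehat R_1(b)=R_1(b)$, a {\sc post-2} mechanism is optimal.
\item If $b<\widetilde\kappa_1$ and $\widehat R_1(b)-R_1(b)>\beta S_2(b)$, no {\sc post-1} or {\sc post-2} mechanism is optimal.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{th:main} and \eqref{eq:cap}. A two-point distribution with mean $x<\widetilde\kappa_1$ puts positive weight below $\widetilde\kappa_1$, so $\widehat R_1(x)<\widehat R_1(\widetilde\kappa_1)$. By concavity, $\widehat R_1$ is strictly increasing on $[0,\widetilde\kappa_1]$. Hence $\Pi_1=\widehat R_1(b)$ in (2) and (3).

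For (2), the choice $\kappa_1=b$ gives $\Pi_2\ge R_1(b)=\Pi_1$. For (3), we have $\Pi_2\le R_1(b)+\beta S_2(b)<\Pi_1$. A posted price $x<b$ earns at most $\widehat R_1(x)<\Pi_1$, and the posted price $b$ earns $R_1(b)<\Pi_1$.
\end{proof}

\noindent{\sc Remark.} For any $F_1$, we can make $S_2(b)$ arbitrarily small by taking $v_2=v_1U^n$, with $U$ an independent uniform variable on $[0,1]$ and $n$ large. This prior has a density if $F_1$ does. So the conclusion of MP's main theorem holds for all ordered priors with marginal $F_1$ {\sl if and only if} $b\ge\widetilde\kappa_1$ or $R_1$ touches its concave majorant at the single point $b$.

\subsection{Private budget}\label{sec:private}

Here the budget $B$ is random and may be correlated with both values. A {\sl tariff} is a measure $\mu$ on $[0,\beta]$ with total mass $|\mu|\le1$. It records how much of the object is offered at each per-unit price. Let $T_\mu(a)$ be the cost of the cheapest $a$ units, that is, the integral over $[0,a]$ of the quantile function of $\mu$. This is a convex function, and the menu of the tariff is $\{(a,T_\mu(a)):0\le a\le|\mu|\}$. An unconstrained buyer with value $x$ is willing to buy the quantity $\mu([0,x])$, for which he pays
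\[
P_\mu(x):=\int_{[0,x]}s\,d\mu(s).
\]

\begin{lemma}\label{lem:bound}
For every mechanism there is a tariff $\mu$ such that, at almost every type, ordered or not,
\begin{equation}\label{eq:bound}
p(\theta)\le\min\{P_\mu(v_1),B\}+\big(P_\mu(v_2)-B\big)^+.
\end{equation}
Conversely, from the menu of any tariff $\mu$ one can measurably select admissible outcomes so that \eqref{eq:bound} is an equality at every type with $v_1\ge v_2$.
\end{lemma}

The proof is in Appendix \ref{app:lemmas}. For a nondecreasing function $P$ on $[0,\beta]$, define
\[
J(P):=\E\big[\min\{P(v_1),B\}+(P(w)-B)^+\big].
\]
Note that $J(P)\le J(P')$ whenever $P\le P'$.

\begin{theorem}\label{th:private}
Consider any prior on $(v_1,v_2,B)$ with ordered values.
\begin{enumerate}
\item A tariff is optimal, and $\Opt=\max_\mu J(P_\mu)$.
\item If $B$ takes $k$ values, some optimal mechanism has a menu of size at most $k+1$.
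\end{enumerate}
For every $k$, there is a prior as in (2) for which no smaller menu is optimal.
\end{theorem}

The proof, in Appendix \ref{app:main}, also gives the shape of the menu in (2). If its largest payment exceeds every possible budget, it has one per-unit price up to the lowest budget, one between each pair of consecutive budgets, and one above the highest.

\subsection{Unordered values}

We return to a public budget and allow $v_2>v_1$. By Lemma \ref{lem:two}, the best two-price mechanism still earns $\Pi$. The next theorem, proved in Appendix \ref{app:lambda}, measures how far this can be from the optimum.

\begin{theorem}\label{th:lambda}
Let $\lambda\ge1$.
\begin{enumerate}
\item If $v_2\le\lambda v_1$ with probability one, then $\Pi\ge\Opt/\lambda$.
\item If $\lambda>1$ and $\epsilon>0$, there are $\beta$, $b$ and a prior with $v_2=\lambda v_1$ such that $\Pi\le(1/\lambda+\epsilon)\Opt$ and, for each $m$, every mechanism with a menu of size at most $m$ earns at most
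\[
\big(1-(1-1/\lambda)^m+\epsilon\big)\Opt.
\]
\end{enumerate}
\end{theorem}

So the size of optimal menus is unbounded as soon as $\lambda>1$. Letting $\lambda\to\infty$ shows that no fixed menu size guarantees a positive fraction of $\Opt$. An exact result for unordered values must therefore restrict the prior. We give two conditions.

Suppose first that $(v_1,v_2)$ has a positive density $f$ on $[0,\beta]^2$. For $s\le y<\beta$, the density of $v_2$ at $y$ conditional on $w\ge s$ is
\[
g(y\mid s):=\frac1{S_w(s)}\int_s^\beta f(x,y)\,dx.
\]
We call the prior {\bf jointly regular} if $s\mapsto g(y\mid s)$ is nondecreasing and convex on $[0,y]$ for every $y<\beta$. For independent values this says that $1/S_2$ is convex, which is Myerson's regularity condition for $F_2$.

Suppose next that $F_2$ has a positive differentiable density $f_2$ on $[0,\beta]$, and let $\varphi_2(x):=x-S_2(x)/f_2(x)$. We say that $F_2$ satisfies {\bf single crossing (SC)} if, for some $\widetilde\kappa_2$, we have $\varphi_2<0$ on $[0,\widetilde\kappa_2)$ and $\varphi_2\ge0$ on $[\widetilde\kappa_2,\beta]$. Then $\widetilde\kappa_2$ is a monopoly price for the manager.

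\begin{theorem}\label{th:regular}
A two-price mechanism is optimal, for every budget $b$, in each of the following cases.
\begin{enumerate}
\item The prior is jointly regular.
\item The values are independent, $F_1$ is arbitrary, $F_2$ satisfies SC, and $\varphi_2$ is nondecreasing on $[0,\widetilde\kappa_2]$.
\end{enumerate}
\end{theorem}

\noindent{\sc Proof Sketch.} The agent can only take or leave the manager's choice. She therefore responds to an {\sl average} of the prices of the slices he buys. Regularity provides a convex upper bound on her revenue curve, and Jensen's inequality then shows that averaging does not help the seller. A second difficulty is that the menu may hold affordable outcomes that no manager would choose. These bring in revenue when the manager's value is low, but they improve the agent's outside option when it is high. We compare the two effects for each unit of the budget separately. Appendix \ref{app:regular} has the details, and also proves the following converse.

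\begin{theorem}\label{th:converse}
Consider priors with independent values.
\begin{enumerate}
\item Let $F_2$ satisfy SC. A two-price mechanism is optimal for every $F_1$ and every $b$ if and only if $\varphi_2$ is nondecreasing on $[0,\widetilde\kappa_2]$.
\item For every $m$ and $\epsilon>0$, there are $\beta,b,F_1,F_2$ such that every mechanism with a menu of size at most $m$ earns less than $\epsilon\,\Opt$.
\end{enumerate}
\end{theorem}

\noindent{\sc Remark.} Joint regularity allows correlation of either sign. Let $\beta=1$ and $f(x,y)=1+\omega(1-2x)(1-2y)$ with $|\omega|\le\frac15$. Then
\[
g(y\mid s)=\frac{1+\omega s(2y-1)}{(1-s)(1+\omega s^2)}.
\]
The first derivative of $\log g$ in $s$ is at least $1-\frac14-\frac12$, and the second is at least $1-\frac1{16}-\frac34$. Both bounds are positive, so $g$ is increasing and convex in $s$.

\section{Relation to the literature}\label{sec:lit}

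The closest work is MP, from which we take the model and the {\sc post-2} mechanism. Two ideas in our proofs also come from there. One is to locate the value at which the manager starts to exceed the budget. The other is to insert, at that value, an outcome costing exactly $b$. MP then bound revenue separately on three regions of the type space, and they use concavity in the region controlled by the agent. We optimize over the agent's and the manager's slices in one linear program. MP report that the thesis of \citet{Pa21} extends some of their results to a private budget; our comparison with the thesis relies on that report and on its abstract. They also mention an earlier working paper on a naive agent, whose model differs from the present one.

\medskip
\noindent{\sc Mechanism design with budget constraints.} When $v_2=0$, the model reduces to a single buyer with a hard budget. \citet{LR96} study public budgets under regularity assumptions. For one buyer and an arbitrary distribution, \citet[Theorem 3]{CMM11} show, under ex post individual rationality, that two lotteries are optimal. Our {\sc split} mechanisms are menus of this type. What Theorem \ref{th:main} adds is that the presence of a manager never calls for a third lottery.

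For a buyer with a private budget and no manager, the optimality of convex nonlinear pricing is due to \citet{CG00}. Lemma \ref{lem:bound} and Theorem \ref{th:private}(1) carry their idea over to the manager-agent pair. \citet{DW17} show that $k$ budgets can require $3\cdot2^{k-1}-1$ options. This does not conflict with our bound of $k+1$, because their buyer cannot overstate her budget, while our agent can take any outcome that she can afford.

\medskip
\noindent{\sc Multidimensional mechanism design.} We use the envelope characterization of \citet{My81}, and an extreme point argument in the spirit of \citet{MV07}. The description of regularity as convexity of $1/(1-F)$ is well known; see \citet{Ew13}. \citet{HN19} show that finite menus can lose almost all revenue with two goods, and \citet{CM26} prove results of this kind for one good with a private budget and ex post constraints. Our negative results use the familiar device of equal-revenue distributions. They hold with one good and a public budget, and they arise only because the decision is shared by two people.

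\section{Discussions}\label{sec:disc}

The simplicity of the optimal mechanism in MP comes from the order of the values. Given that order, concavity only determines which two-price mechanism is best, and each additional budget level costs at most one more outcome. Without the order, simplicity depends on the prior.

Three questions remain open. First, our results for unordered values assume a public budget. Second, Theorem \ref{th:lambda} gives the exact guarantee of two-price mechanisms, but only an upper bound on the guarantee of general menus of size $m$. Third, the condition for exact optimality is shown to be necessary only for independent values under SC, and we do not claim that joint regularity is necessary.

\appendix

\section{Proofs of Lemmas \ref{lem:two} and \ref{lem:bound}}\label{app:lemmas}

\subsection{Proof of Lemma \ref{lem:two}}

In a {\sc split} mechanism, every outcome is affordable and the agent receives her best one. So (A) holds.

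Consider a {\sc post-2} mechanism. If $w\ge\kappa_2$, the last outcome in \eqref{eq:menu} is best for both people, and (M) holds. Otherwise the selected outcome lies in $Ch(X_b;v_1)$. If $v_2<\kappa_2$, the manager has a best outcome in $X_b$. If $v_2\ge\kappa_2>v_1$, the last outcome is best for the manager, and the agent weakly prefers the affordable middle outcome to it. In both cases (A) holds. \hfill$\blacksquare$

\subsection{The envelope of a menu}

Let $X$ be the menu of a mechanism. Some type has an admissible outcome, so payments in $X$ are bounded below. Hence
\[
u(x):=\sup_{(a,t)\in X}(xa-t),\qquad x\ge0,
\]
is finite, nonnegative and convex. Let $Q(x)\in[0,1]$ be its right derivative, and let $\mu$ be the measure with $\mu([0,x])=Q(x)$. We call $P(x):=xQ(x)-u(x)$ the {\sl payment function} of $u$. Integration by parts gives
\begin{equation}\label{eq:P}
P(x)=-u(0)+\int_{[0,x]}s\,d\mu(s).
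\end{equation}
Thus $P$ is nondecreasing and right-continuous, and $P(x)\le x$. For $x>0$, the right derivative of $u(x)/x$ is $P(x)/x^2$. The restriction of $\mu$ to $[0,\beta]$ is a tariff, also written $\mu$, and $P\le P_\mu$ on $[0,\beta]$. We define $u_B$ and $P_B$ in the same way from the menu $X_B$.

\begin{lemma}\label{lem:env}
Let $x\ge0$.
\begin{enumerate}
\item If $(a,t)\in Ch(X;x)$, then $t\le P(x)$. If also $x>0$ and $u$ is differentiable at $x$, then $(a,t)=(Q(x),P(x))$.
\item $P_B(x)\le B$. If $P(x)<B$, then $u_B(x)=u(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the line $x'\mapsto x'a-t$ lies below $u$ and touches it at $x$. So $a\le Q(x)$, with equality at points of differentiability, and $t=xa-u(x)$.

For (2), we show that $(Q(x),P(x))$ is in the closure of $X$. Let $x_n=x+1/n$, and pick $(a_n,t_n)\in X$ with $x_na_n-t_n\ge u(x_n)-1/n^2$. Subtracting $xa_n-t_n\le u(x)$ gives $a_n\ge Q(x)-1/n$. The sequence is bounded. Any limit point $(a,t)$ has $a\ge Q(x)$, and it defines a line below $u$ that touches $u$ at $x$. Hence $(a,t)=(Q(x),P(x))$.

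Applied to $X_B$, this fact gives $P_B(x)\le B$. If $P(x)<B$, the outcomes of $X$ close to $(Q(x),P(x))$ belong to $X_B$, and so $u_B(x)=u(x)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:bound}}

Let $(a,t)$ be admissible at $\theta$. Under either (M) or (A), it gives the agent at least $u_B(v_1)$. If $P(v_1)<B$, then $u_B(v_1)=u(v_1)$, so $(a,t)\in Ch(X;v_1)$ and $t\le P(v_1)$. If $P(v_1)\ge B$, we use $t\le B$ under (A) and $t\le P(v_2)$ under (M). In every case,
\[
t\le\min\{P(v_1),B\}+(P(v_2)-B)^+.
\]
Since $P\le P_\mu$, inequality \eqref{eq:bound} follows.

For the converse, fix a tariff $\mu$ and put $z(x):=(\mu([0,x]),P_\mu(x))$. The payoff $xa-T_\mu(a)$ is nondecreasing for $a\le\mu([0,x])$ and decreasing afterwards. So $z(x)$ is a best outcome for value $x$. Let $v_1\ge v_2$.

If $P_\mu(v_2)>B$, select $z(v_2)$. All affordable outcomes have a smaller quantity, and the agent's payoff is nondecreasing up to $\mu([0,v_1])\ge\mu([0,v_2])$. So (M) holds.

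If $P_\mu(v_2)\le B$, select the largest quantity $a\le\mu([0,v_1])$ with $T_\mu(a)\le B$. This is a best affordable outcome for the agent, and it costs $\min\{P_\mu(v_1),B\}$. As $z(v_2)$ is affordable, (A) holds.

In both cases \eqref{eq:bound} is an equality. The selection stays admissible in any submenu that contains the selected outcomes and all the $z(x)$, a fact we use below. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{th:main} and \ref{th:private}}\label{app:main}

\subsection{Proof of Theorem \ref{th:private}}

\noindent{\sc Proof of (1).} Lemma \ref{lem:bound} gives $\Opt=\sup_\mu J(P_\mu)$. Take a maximizing sequence of tariffs, and pass to a subsequence $\mu_n$ converging weakly to a tariff $\mu$. The function $s\mapsto s\one\{s\le x\}$ is bounded and upper semicontinuous, so $\limsup_nP_{\mu_n}(x)\le P_\mu(x)$ for each $x$. The integrand in $J$ is at most $\beta$, and it is continuous and nondecreasing in $(P(v_1),P(w))$. By Fatou's lemma, $\limsup_nJ(P_{\mu_n})\le J(P_\mu)$. Hence $\mu$ is optimal.

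\medskip
\noindent{\sc Proof of (2).} Let the budgets be $b_1<\dots<b_k$, and put $b_0=0$ and $b_{k+1}=\infty$. Take an optimal tariff $\mu$ and delete any mass at price zero, which leaves $P_\mu$ unchanged. Write $\mu=\mu_0+\dots+\mu_k$, where $\mu_j$ records the prices of the units $a$ with $T_\mu(a)\in(b_j,b_{j+1}]$. An atom of $\mu$ may be shared among several $\mu_j$. There are numbers $0=c_0\le c_1\le\dots\le c_{k+1}=\beta$ such that $\mu_j$ is concentrated on $[c_j,c_{j+1}]$. Moreover, $\ell_j:=\int s\,d\mu_j(s)$ is the length of $(b_j,b_{j+1}]\cap(0,P_\mu(\beta)]$.

Call a list of measures $(\nu_0,\dots,\nu_k)$ {\sl feasible} if $\nu_j$ is concentrated on $[c_j,c_{j+1}]\setminus\{0\}$, if $\nu_j=0$ whenever $\ell_j=0$, and if
\begin{equation}\label{eq:lp}
\int s\,d\nu_j(s)=\ell_j\quad(0\le j<k),\qquad\qquad\sum_{j=0}^k|\nu_j|\le1.
\end{equation}
The list $(\mu_0,\dots,\mu_k)$ is feasible. For any feasible list, the tariff $\nu=\sum_j\nu_j$ satisfies, for $1\le i\le k$,
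\[
\min\{P_\nu(x),b_i\}=\sum_{j<i}P_{\nu_j}(x),\qquad(P_\nu(x)-b_i)^+=\sum_{j\ge i}P_{\nu_j}(x).
\]
Indeed, the first sum never exceeds $b_i$. If the second sum is positive, then $x\ge c_i$ and $\ell_0+\dots+\ell_{i-1}=b_i$, so the first sum equals $b_i$. Taking expectations,
\begin{equation}\label{eq:linear}
J(P_\nu)=\sum_{j=0}^k\int sD_j(s)\,d\nu_j(s),
\end{equation}
where $D_j(s):=\Pr(v_1\ge s,\,B>b_j)+\Pr(v_2\ge s,\,B\le b_j)$.

We use a theorem of \citet{Ri57}: if a function with values in $\mathbb R^d$ is integrable with respect to a finite measure on a set, then some finitely supported measure on that set gives it the same integral. Apply this to each $\mu_j$ and the function $s\mapsto(1,s,sD_j(s))$. We obtain a finitely supported feasible list with value $\Opt$.

Keep these support points fixed, and maximize \eqref{eq:linear} over their nonnegative weights subject to \eqref{eq:lp}. This is a feasible linear program over a bounded set, with at most $k+1$ constraints besides nonnegativity. It has an optimal vertex with at most $k+1$ positive weights. The corresponding tariff is optimal.

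Order its slices first by $j$ and then by price. Every budget not exceeding the total payment is the cumulative payment at the end of a slice. So the outcomes $z(x)$ and the outcomes selected in the proof of Lemma \ref{lem:bound} are all null or ends of slices. They form a menu of size at most $k+1$.

\medskip
\noindent{\sc Tightness.} Take $b_1<\dots<b_k<\beta$. Let the prior put positive probability on exactly the types $(\beta,0,b_j)$ for $1\le j\le k$ and the type $(\beta,\beta,b_k)$. By \eqref{eq:bound}, these types pay at most $b_1,\dots,b_k$ and $\beta$ respectively. The tariff with unit mass at $\beta$ attains all these bounds. So every optimal mechanism charges $k+1$ distinct positive payments. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:main}}

Use the construction above with $k=1$ and $b_1=b$, so that $D_0=S_1$ and $D_1=S_2$. It yields an optimal pair $(\nu_0,\nu_1)$ with at most two atoms in total.

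Suppose $\nu_1=0$. Adding mass at zero turns $\nu_0$ into a probability measure with mean $\ell_0\le b$. By \eqref{eq:linear} and Jensen's inequality, $\Opt=\int R_1\,d\nu_0\le\widehat R_1(\ell_0)\le\Pi_1$.

Suppose $\nu_1\ne0$. Then $\ell_0=b$, and each of $\nu_0,\nu_1$ is a single atom. Call their locations $\kappa_1\le\kappa_2$. By \eqref{eq:lp}, the first has mass $b/\kappa_1$ and the second has mass at most $1-b/\kappa_1$. So \eqref{eq:linear} gives $\Opt\le\Pi_2$.

In both cases $\Opt\le\Pi$. By Lemma \ref{lem:two}, a two-price mechanism earns $\Pi$. \hfill$\blacksquare$

\medskip
For any prior with a public budget, ordered or not, $\Pi$ and $J$ depend only on the distribution of the ordered pair $(v_1,w)$. Applying Theorems \ref{th:main} and \ref{th:private} to that distribution gives
\begin{equation}\label{eq:J}
J(P_\mu)\le\Pi\qquad\text{for every tariff }\mu.
\end{equation}

\section{Proof of Theorem \ref{th:lambda}}\label{app:lambda}

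\noindent{\sc Proof of (1).} Given a mechanism, take $\mu$ from Lemma \ref{lem:bound}. Let $\nu$ be its image under $s\mapsto s/\lambda$, so that $P_\mu(x)=\lambda P_\nu(x/\lambda)$. Put $t_1=P_\nu(v_1)$ and $t_2=P_\nu(w)$. Then $P_\mu(v_1)\le\lambda t_1$, and $P_\mu(v_2)\le\lambda t_2$ because $v_2/\lambda\le w$. Using $t_1\ge t_2$ and \eqref{eq:bound},
\begin{align*}
p(\theta)&\le\min\{\lambda t_1,b\}+(\lambda t_2-b)^+=\max\big\{\lambda t_2,\min\{\lambda t_1,b\}\big\}\\
&\le\lambda\max\big\{t_2,\min\{t_1,b\}\big\}=\lambda\big(\min\{t_1,b\}+(t_2-b)^+\big).
\end{align*}
By \eqref{eq:J}, revenue is at most $\lambda J(P_\nu)\le\lambda\Pi$.

\medskip
\noindent{\sc Proof of (2).} Let $N>1$, $\gamma=1/(2\lambda-1)$, $\beta=\lambda N$ and $b=N^{-\gamma}/3$. Let $v_1$ take values in $[1,N]$ with $S_1(x)=1/x$ there, and let $v_2=\lambda v_1$. By \eqref{eq:cap}, $\Pi\le1$.

Offer the null outcome and the outcomes
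\[
\Big((x/N)^\gamma,\ \tfrac x2(x/N)^\gamma\Big),\qquad 1\le x\le N.
\]
Only the null outcome is affordable. The manager's payoff from outcome $x$ is $(x/N)^\gamma(\lambda v_1-x/2)$, whose derivative has the sign of $v_1-x$. So his unique choice is $x=v_1$, and the agent strictly prefers this choice to the null outcome. Hence
\begin{equation}\label{eq:lower}
\Opt\ge\frac12\Big(\int_1^N(x/N)^\gamma\,\frac{dx}x+1\Big)=\lambda-\Big(\lambda-\frac12\Big)N^{-\gamma}.
\end{equation}

Now take any mechanism whose menu $X$ has size at most $m$, with envelope $u$ and payment function $P$. Put $\rho=1-1/\lambda$ and $\zeta(y)=u(y)/y$. Affordable outcomes contribute at most $b$ to revenue. An outcome $(a,t)$ with $t>b$ is selected only under (M), and so only when $v_2$ lies in the interval
\[
I:=\{y\in[\lambda,\lambda N]:(a,t)\in Ch(X;y),\ ay/\lambda\ge t\}.
\]
On $I$ we have $\zeta(y)=a-t/y\in[\rho a,a]$.

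The distribution of $v_2$ has density $\lambda/y^2$ on $[\lambda,\lambda N)$ and an atom of mass $1/N$ at $\lambda N$. From the continuous part, the outcome collects at most $\int_I\lambda t/y^2\,dy$, which is $\lambda$ times the length of $\zeta(I)$. If it is the outcome selected at the atom, it collects a further $t/N$. This is $\lambda$ times the length of $[\zeta(\lambda N),a]\subseteq[\rho a,a]$.

The intervals $I$ of distinct outcomes have disjoint interiors. Also, $P>0$ on each $I$, so $\zeta$ is strictly increasing to the right of any point of any $I$. The intervals whose lengths we have just counted therefore have disjoint interiors. It follows that revenue is at most $b$ plus $\lambda$ times the measure of a union of $m$ intervals of the form $[\rho a,a]$ with $a\le1$.

We claim that $m$ such intervals cover measure at most $c(1-\rho^m)$ of $[0,c]$, for every $c\ge0$. This is trivial for $m=0$. For $m\ge1$, replace each right endpoint by its minimum with $c$, which does not reduce the covered set. Let $a$ be the largest right endpoint. By induction, the covered measure is at most
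\[
a(1-\rho)+\rho a(1-\rho^{m-1})=a(1-\rho^m)\le c(1-\rho^m).
\]
So the mechanism earns at most $b+\lambda(1-\rho^m)$. As $N\to\infty$, we have $b\to0$, and the right side of \eqref{eq:lower} tends to $\lambda$. Both assertions follow for large $N$, uniformly in $m$. \hfill$\blacksquare$

\section{Proofs of Theorems \ref{th:regular} and \ref{th:converse}}\label{app:regular}

\subsection{A sufficient condition for two prices}

Let $K(s,y):=\Pr(v_1\ge s\mid v_2=y)$, and let $\pi(s,y):=K(s,y)/S_w(s)$ when $S_w(s)>0$. Given $\kappa\in(0,\beta)$, write $C$ for the maximum of $R_w$ on $[\kappa,\beta]$ and $\xi$ for the smallest maximizer. If $\xi>\kappa$, then $C>0$, and so $S_w>0$ on $[\kappa,\xi]$.

\begin{lemma}\label{lem:cert}
Let $F_2$ be atomless. Suppose that for each $\kappa\in(0,\beta)$ there is a measurable function $H(s,y)$ on $\{\kappa\le s\le y<\beta\}$, continuous and convex in $s$, such that
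\begin{enumerate}
\item[(H1)] $H(s,y)\ge sK(s,y)$;
\item[(H2)] $\int_s^\beta H(s,y)\,dF_2(y)\le C$ for all $s\in[\kappa,\beta)$;
\item[(H3)] on the set where $s<\xi$, we have $H(s,y)=C\pi(s,y)$, and $\pi(s,y)$ is nondecreasing in $s$.
\end{enumerate}
Then $\Opt=\Pi$ for every public budget $b$.
\end{lemma}

\begin{proof}
Fix a mechanism, and let $u,Q,P,\mu,u_b,P_b$ be as in Appendix \ref{app:lemmas}. We show that $\E[p]\le\Pi$. If $P<b$ on $[0,\beta)$, the proof of Lemma \ref{lem:bound} gives $p\le\min\{P(v_1),b\}$ almost surely, and \eqref{eq:J} finishes the argument. Otherwise, let
\[
\kappa:=\min\{x:P(x)\ge b\}\in[b,\beta),
\]
and take $C,\xi,H$ for this $\kappa$. Let $a_0$ and $t_0$ be the left limits of $Q$ and $P$ at $\kappa$. Put $\delta:=b-t_0\ge0$ and $P^-(x):=\min\{P(x),t_0\}$.

\medskip
\noindent{\sc Step 1: managers below $\kappa$.} By Lemma \ref{lem:env} and continuity, $u_b=u$ on $[0,\kappa]$. Hence $P_b=P$ on $[0,\kappa)$, and $t_0\le P_b\le b$ on $[\kappa,\infty)$. For $r\in(0,\delta]$, let
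\[
\sigma(r):=\min\{x:P_b(x)\ge t_0+r\}\in[\kappa,\infty],
\]
with $\min\emptyset=\infty$. If $v_2<\kappa$, every best outcome of the manager is affordable. So every admissible outcome lies in $Ch(X_b;v_1)$, and
\begin{equation}\label{eq:low}
p(\theta)\le P_b(v_1)=P^-(v_1)+\int_0^\delta\one\{v_1\ge\sigma(r)\}\,dr.
\end{equation}

\noindent{\sc Step 2: managers above $\kappa$.} Let $v_2=y\in(\kappa,\beta)$. As $F_2$ is atomless, we may assume that $u$ is differentiable at $y$. Let $L_y(x):=xQ(y)-P(y)$ be the tangent to $u$ at $y$. The function $(L_y(x)-u_b(x))/x$ has right derivative $(P(y)-P_b(x))/x^2\ge0$, so it is nondecreasing for $x>0$. It is nonpositive at $\kappa$ and nonnegative at $y$. Let $\tau(y)$ be its first zero in $[\kappa,y]$.

The convex function $u^y:=\max\{u_b,L_y\}$ equals $u_b$ up to $\tau(y)$ and $L_y$ afterwards. Its payment function is therefore
\[
P^y(x)=\begin{cases}P_b(x)&\text{if }x<\tau(y),\\ P(y)&\text{if }x\ge\tau(y).\end{cases}
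\]
We claim that $p(\theta)\le P^y(v_1)$. Under (A), $p(\theta)\le P_b(v_1)\le P^y(v_1)$. Under (M), the outcome is $(Q(y),P(y))$, and $L_y(v_1)\ge u_b(v_1)$. If $v_1<\kappa$, this outcome would lie in $Ch(X;v_1)$, giving the contradiction $b\le P(y)\le P(v_1)<b$. So $v_1\ge\kappa$, hence $v_1\ge\tau(y)$, and $p(\theta)=P^y(v_1)$.

Let $\mu^y$ be the measure on $[\kappa,y]$ generated by the right derivative of $u^y$, including its jump at $\kappa$. As in \eqref{eq:P}, $P^y(x)=P^-(x)+\int s\one\{s\le x\}\,d\mu^y(s)$. The claim thus gives
\begin{equation}\label{eq:high}
\E\big[p(\theta)-P^-(v_1)\mid v_2=y\big]\le\int sK(s,y)\,d\mu^y(s).
\end{equation}

\noindent{\sc Step 3: convexity.} We have $u^y\le u$. The two functions agree on $[0,\kappa]$, and they have the same value and the same right derivative at $y$. So $\mu^y$ and the restriction of $\mu$ to $[\kappa,y]$ have equal mass. Subtracting $u(\kappa)+a_0(x-\kappa)$ from both sides of $u^y(x)\le u(x)$ gives
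\[
\int(x-s)^+\,d\mu^y(s)\le\int_{[\kappa,y]}(x-s)^+\,d\mu(s)\qquad(\kappa\le x\le y),
\]
with equality at $x=y$. In particular the two measures have equal first moments. Every continuous convex function on $[\kappa,y]$ is a uniform limit of affine functions plus nonnegative combinations of the functions $s\mapsto(x-s)^+$. Hence
\begin{equation}\label{eq:cx}
\int H(s,y)\,d\mu^y(s)\le\int_{[\kappa,y]}H(s,y)\,d\mu(s).
\end{equation}

Let $e(s,y):=H(s,y)/s-K(s,y)$, which is nonnegative by (H1). The measure $s\,d\mu^y(s)$ is the image of Lebesgue measure on $(0,P(y)-t_0]$ under the map $r\mapsto\min\{x:P^y(x)\ge t_0+r\}$. This interval contains $(0,\delta]$, where the map equals $\sigma^y(r):=\min\{\sigma(r),\tau(y)\}$. Together with \eqref{eq:cx}, this yields
\begin{equation}\label{eq:slack}
\int sK(s,y)\,d\mu^y(s)\le\int_{[\kappa,y]}H(s,y)\,d\mu(s)-\int_0^\delta e(\sigma^y(r),y)\,dr.
\end{equation}
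Integrate over $y\in(\kappa,\beta)$. By Tonelli's theorem and (H2), the first term on the right contributes at most $C\mu([\kappa,\beta))\le C(1-a_0)$. Combining \eqref{eq:low}, \eqref{eq:high} and \eqref{eq:slack}, we obtain
\begin{equation}\label{eq:total}
\E[p]\le\E[P^-(v_1)]+C(1-a_0)+\int_0^\delta\Delta(r)\,dr,
\end{equation}
where
\[
\Delta(r):=\Pr\big(v_1\ge\sigma(r),\,v_2<\kappa\big)-\int_\kappa^\beta e(\sigma^y(r),y)\,dF_2(y).
\]

\noindent{\sc Step 4: one unit of the budget.} Let $z^*$ maximize the upper semicontinuous function $S_1(z)-C/z$ on $[\kappa,\xi]$. We show that $\Delta(r)\le S_1(z^*)-C/z^*$ for each $r$. For any finite $z$ with $\kappa\le z\le\sigma(r)$,
\begin{equation}\label{eq:events}
\Pr\big(v_1\ge\sigma(r),\,v_2<\kappa\big)\le\Pr(v_1\ge z,\,v_2<z)=S_1(z)-S_w(z).
\end{equation}

If $\sigma(r)\ge\xi$, take $z=\xi$. Since $e\ge0$ and $S_w(\xi)=C/\xi$, we get $\Delta(r)\le S_1(\xi)-C/\xi$.

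If $\sigma(r)<\xi$, let $z$ minimize the nonnegative lower semicontinuous function $C/s-S_w(s)$ on $[\kappa,\sigma(r)]$. The point $s=\sigma^y(r)$ lies in this interval and is at most $y$. By (H3),
\[
e(s,y)=\pi(s,y)\big(C/s-S_w(s)\big)\ge\pi(\kappa,y)\big(C/z-S_w(z)\big).
\]
Since $\int_\kappa^\beta\pi(\kappa,y)\,dF_2(y)=1$, inequality \eqref{eq:events} gives $\Delta(r)\le S_1(z)-C/z$.

In both cases the bound is at most $S_1(z^*)-C/z^*$.

\medskip
\noindent{\sc Step 5: a dominating tariff.} Put $a_1:=1-a_0-\delta/z^*$. This is nonnegative, because
\[
\delta\le P(\kappa)-t_0=\kappa\mu(\{\kappa\})\le z^*(1-a_0).
\]
By \eqref{eq:total} and Step 4,
\begin{equation}\label{eq:final}
\E[p]\le\E[P^-(v_1)]+\delta S_1(z^*)+a_1R_w(\xi).
\end{equation}
Let $\nu$ be the tariff that agrees with $\mu$ on $[0,\kappa)$ and has, in addition, mass $\delta/z^*$ at $z^*$ and mass $a_1$ at $\xi$. Then
\[
P_\nu(x)-u(0)=P^-(x)+\delta\one\{x\ge z^*\}+a_1\xi\one\{x\ge\xi\}.
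\]
The first two terms sum to at most $b$, and to exactly $b$ when $x\ge z^*$. As $\xi\ge z^*$, the right side of \eqref{eq:final} equals $J(P_\nu-u(0))$. This is at most $J(P_\nu)$, which is at most $\Pi$ by \eqref{eq:J}.
\end{proof}

\subsection{Proof of Theorem \ref{th:regular}}

Fix $\kappa\in(0,\beta)$. In each case we exhibit the function required by Lemma \ref{lem:cert}.

\medskip
\noindent{\sc Proof of (1).} Take $H=C\pi$. For fixed $y$, the function $\pi(\cdot,y)$ is a positive multiple of $g(y\mid\cdot)$. So it is continuous, convex and nondecreasing, which also gives (H3). Condition (H1) follows from $sS_w(s)\le C$. Condition (H2) holds with equality, since $\int_s^\beta K(s,y)\,dF_2(y)=S_w(s)$.

\medskip
\noindent{\sc Proof of (2).} Here $K(s,y)=S_1(s)$, $R_w=S_1R_2$, and $\pi(s,y)=1/S_2(s)$ wherever $\pi$ is defined. Differentiation gives
\begin{equation}\label{eq:reg}
R_2'=-f_2\varphi_2,\qquad(1/S_2)''=f_2^2\,\varphi_2'/S_2^3.
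\end{equation}
Since $\varphi_2(0)<0<\varphi_2(\beta)$, we have $0<\widetilde\kappa_2<\beta$ and $\varphi_2(\widetilde\kappa_2)=0$. Let $\eta:=\max\{\kappa,\widetilde\kappa_2\}$, and set $H(s,y)=Ch(s)$, where
\[
h(s):=\begin{cases}1/S_2(s)&\text{if }\kappa\le s\le\eta,\\ s/R_2(\eta)&\text{if }s\ge\eta.\end{cases}
\]
If $\eta=\kappa$, then $h$ is linear. Otherwise the first piece is convex by \eqref{eq:reg}, and the slopes of the two pieces agree at $\eta$ because $\varphi_2(\eta)=0$. So $h$ is convex.

For $s\le\eta$ we have $sS_1(s)=R_w(s)h(s)$, and for $s\ge\eta$ we have $sS_1(s)\le sS_1(\eta)=R_w(\eta)h(s)$. This gives (H1). By \eqref{eq:reg}, $R_2$ is nonincreasing on $[\eta,\beta]$. Hence $hS_2\le1$, which is (H2). For the same reason $R_w$ is nonincreasing on $[\eta,\beta]$. So $\xi\le\eta$, and (H3) holds. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{th:converse}}

\noindent{\sc Proof of (1).} Sufficiency is Theorem \ref{th:regular}(2). Suppose $\varphi_2$ is not nondecreasing on $[0,\widetilde\kappa_2]$. By \eqref{eq:reg}, on this interval $R_2$ is strictly increasing and $h:=1/S_2$ is not convex. By continuity, we can choose $0<s_1<s_2\le\widetilde\kappa_2$ and $\alpha\in(0,1)$ such that $s:=\alpha s_1+(1-\alpha)s_2$ satisfies
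\[
d:=h(s)-\alpha h(s_1)-(1-\alpha)h(s_2)>0.
\]
Put $C:=R_2(s_1)$. Let $v_1=s$ with probability $C/R_2(s)$, and $v_1=s_1$ otherwise. Then $R_w\le C$ everywhere, so $\Pi\le b+C$.

Take $b<\alpha s_1$ and offer the menu $\{(0,0),(\alpha,\alpha s_1),(1,s)\}$. A manager with $s_1<v_2<s_2$ picks the middle outcome, which both agents accept. A manager with $v_2>s_2$ picks the last outcome, which the agent with value $s$ accepts. Revenue is
\[
\alpha s_1\big(S_2(s_1)-S_2(s_2)\big)+Ch(s)S_2(s_2)=C+CdS_2(s_2),
\]
where we used $s_1=Ch(s_1)$. This exceeds $\Pi$ when $b$ is small. The example does not depend on ties: raising both values of the agent slightly makes her acceptance strict and changes $\max R_w$ by an arbitrarily small amount.

\medskip
\noindent{\sc Proof of (2).} Let $n\ge2$, $y_j=(2n)^j$ for $0\le j\le n$, $\beta=y_n$ and $b=\frac14$. Let the values be independent and supported on $\{y_0,\dots,y_n\}$, with $S_1(y_j)=n^{-j}$ and $S_2(y_j)=2^{-j}$. Then $R_w\le1$ everywhere.

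An outcome with payment $t>b$ is selected only under (M). Both people then have nonnegative payoff, so $w\ge t$, and the outcome collects at most $R_w(t)\le1$. A menu of size at most $m$ therefore earns at most $m+b$.

Now offer the null outcome and the outcomes $z_j=\big(\frac12+\frac j{2n},\frac12y_{j-1}\big)$ for $1\le j\le n$. No $z_j$ is affordable. The per-unit price of $z_1$ is below $1$. The per-unit price of moving from $z_j$ to $z_{j+1}$ is $(n-\frac12)y_j$, which lies strictly between $y_j$ and $y_{j+1}$. So for $j\ge1$ the manager with value $y_j$ picks $z_j$. An agent with $v_1\ge y_{j-1}$ strictly prefers $z_j$ to the null outcome. Since $\Pr(v_2=y_j)\ge2^{-j-1}$,
\[
\Opt\ge\sum_{j=1}^n2^{-j-1}\cdot n^{-(j-1)}\cdot\tfrac12(2n)^{j-1}=\frac n8.
\]
Any $n>8(m+1)/\epsilon$ proves the claim. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem[Carbajal and Mu'alem(2026)]{CM26}
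Carbajal, J.~C. and A.~Mu'alem (2026): ``Evaluating the performance of approximation mechanisms under budget constraints,'' arXiv:2602.14120.

\bibitem[Chawla et~al.(2011)]{CMM11}
Chawla, S., D.~Malec, and A.~Malekian (2011): ``Bayesian mechanism design for budget-constrained agents,'' \emph{Proceedings of the 12th ACM Conference on Electronic Commerce}; arXiv:1103.6280.

\bibitem[Che and Gale(2000)]{CG00}
Che, Y.-K. and I.~Gale (2000): ``The optimal mechanism for selling to a budget-constrained buyer,'' \emph{Journal of Economic Theory}, 92, 198--233.

\bibitem[Devanur and Weinberg(2017)]{DW17}
Devanur, N.~R. and S.~M. Weinberg (2017): ``The optimal mechanism for selling to a budget constrained buyer: the general case,'' \emph{Proceedings of the 2017 ACM Conference on Economics and Computation}.

\bibitem[Ewerhart(2013)]{Ew13}
Ewerhart, C. (2013): ``Regular type distributions in mechanism design and $\rho$-concavity,'' \emph{Economic Theory}, 53, 591--603.

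\bibitem[Hart and Nisan(2019)]{HN19}
Hart, S. and N.~Nisan (2019): ``Selling multiple correlated goods: revenue maximization and menu-size complexity,'' \emph{Journal of Economic Theory}, 183, 991--1029.

\bibitem[Laffont and Robert(1996)]{LR96}
Laffont, J.-J. and J.~Robert (1996): ``Optimal auction with financially constrained buyers,'' \emph{Economics Letters}, 52, 181--186.

\bibitem[Manelli and Vincent(2007)]{MV07}
Manelli, A.~M. and D.~R. Vincent (2007): ``Multidimensional mechanism design: revenue maximization and the multiple-good monopoly,'' \emph{Journal of Economic Theory}, 137, 153--185.

\bibitem[Mishra and Paramahamsa(2024)]{MP24}
Mishra, D. and K.~Paramahamsa (2024): ``Selling to a manager and a budget-constrained agent,'' \emph{Journal of Mathematical Economics}, article 103062; arXiv:2202.10378.

\bibitem[Myerson(1981)]{My81}
Myerson, R.~B. (1981): ``Optimal auction design,'' \emph{Mathematics of Operations Research}, 6, 58--73.

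\bibitem[Paramahamsa(2021)]{Pa21}
Paramahamsa, K. (2021): \emph{Essays in Multidimensional Mechanism Design}, Ph.D. thesis, Indian Statistical Institute, Delhi.

\bibitem[Richter(1957)]{Ri57}
Richter, H. (1957): ``Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten,'' \emph{Bl\"atter der Deutschen Gesellschaft f\"ur Versicherungsmathematik}, 3, 147--162.

\end{thebibliography}

\end{document}
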